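\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\eps{\varepsilon}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\title{\sc Very degenerate elliptic systems in the plane and congested traffic with several populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider, in two dimensions, local minimizers of the vectorial functionals
$$\mathbb F(u,\Omega)=\int_\Omega\Big(F\big(x,\max_{1\le\alpha\le N}|Du^\alpha|\big)+f(x)\cdot u(x)\Big)\,dx,$$
where $F$ has growth $p>1$, is uniformly convex only at infinity and is H\"older continuous in $x$, and $f\in L^q$ with $q>2$. For $N\ge2$ the integrand is not radial, not differentiable and not strictly convex, even at infinity. We prove that minimizers are locally Lipschitz and that $\max_\alpha|Du^\alpha|$ is continuous above the degeneracy threshold. It follows that the equilibrium intensity of congested traffic with finitely many populations is continuous, for every power congestion law. An example shows that Lipschitz regularity fails for general norms of the gradient.
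\end{abstract}

{\footnotesize\emph{Mathematics Subject Classification}. 35J47; 35J70; 49N60; 49Q22.}

\section{Introduction}

The subject of this paper is the regularity of local minimizers of the functionals
\begin{equation}\label{energy}
\mathbb F(u,\Omega)=\int_\Omega\big(F(x,\|Du\|)+f(x)\cdot u(x)\big)\,dx,\qquad \|Du\|=\max_{1\le\alpha\le N}|Du^\alpha|,
\end{equation}
where $\Omega\subset\R^2$ is bounded and open, $u:\Omega\to\R^N$ and $F:\Omega\times[0,\infty)\to[0,\infty)$. We fix $p>1$, $\gamma\in(0,1]$ and $\nu,L,\mathcal R>0$, and make the following assumptions for all $x,x'\in\Omega$.
\begin{enumerate}
\item[\bf(F0)] The function $t\mapsto F(x,t)$ is convex, $F(x,0)=0$ and $F(x,t)\le L(\mathcal R+t)^p$.
\item[\bf(F1)] The function $t\mapsto F(x,t)$ is $C^2$ on $(\mathcal R,\infty)$, and
$$\nu t^{p-2}\le F_{tt}(x,t)\le Lt^{p-2}\qquad\text{for }t>\mathcal R.$$
\item[\bf(F2)] $|F(x,t)-F(x',t)|\le L|x-x'|^\gamma(\mathcal R+t)^p$ for every $t\ge0$.
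\end{enumerate}
These conditions persist when $\mathcal R$ is increased, and $\lambda_0^{-p}F(x,\lambda_0t)$ satisfies them with $\mathcal R/\lambda_0$ in place of $\mathcal R$. In the proofs we may therefore take $\mathcal R=1$.

Such functionals come from the continuous theory of Wardrop equilibria of Carlier, Jim\'enez and Santambrogio \cite{CJS}. Suppose that $N$ populations, each with its own origins and destinations, share a region $\Omega$. If $\sigma^\alpha$ is the flow of the $\alpha$-th population, the traffic intensity is $i=\sum_\alpha|\sigma^\alpha|$. Let the cost per unit length be $a(x)+d(x)\,i^{1/(p-1)}$. The equilibrium flows solve
\begin{equation}\label{flow}
\min\Big\{\int_\Omega\Big(a\,i+\frac d{p'}\,i^{p'}\Big)dx\ :\ \int_\Omega\sigma^\alpha\cdot D\varphi\,dx=-\langle f^\alpha,\varphi\rangle\quad\forall\varphi\in W^{1,p}(\Omega),\ \forall\alpha\Big\};
\end{equation}
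see \cite{BP} for the passage between paths and flows. The dual of \eqref{flow} is the minimization of \eqref{energy} with
\begin{equation}\label{model}
F(x,t)=\frac1p\,d(x)^{1-p}\,(t-a(x))_+^p .
\end{equation}
The case $N=1$ is the long-term problem, in which travellers may exchange their destinations. Prescribing who goes where requires several populations. The same norm of the gradient appears in the convex programs of Headrick and Zwiebach \cite{HZ}.

For $N=1$ there is an extensive theory. Brasco, Carlier and Santambrogio \cite{BCS} proved Lipschitz regularity. The continuity of the flow is due to Santambrogio and Vespri \cite{SV} in the plane and to Colombo and Figalli \cite{CF} in every dimension; see also \cite{Mons,Str}. In the vectorial case, Lipschitz bounds for integrands that are uniformly convex only at infinity go back to Chipot and Evans \cite{CE}. They were developed in \cite{FFM,EMM}, extended to almost critical coefficients and data by Clop, Giova, Hatami and Passarelli di Napoli \cite{CGHP}, and refined further in \cite{DM}. Continuity of the truncated gradient for systems was proved in \cite{BDGP,Gri}.

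These vectorial results require an integrand that is, at least asymptotically, elliptic and a function of the Euclidean norm of the gradient. In the plane Morrey's theorem \cite{Mor} dispenses with the second requirement, but not with the first. The functional \eqref{energy} meets neither when $N\ge2$, and we know of no published bound on the gradient of its minimizers. The full gradient cannot be continuous: if $F=F(t)$ and $f=0$, then $(x_1,\varphi)$ is a minimizer for every $1$-Lipschitz function $\varphi$. The quantity to study is $\|Du\|$, and our main result is as follows.

\begin{thm}\label{main}
Assume {\bf(F0)--(F2)}, let $f\in L^q_\loc(\Omega;\R^N)$ with $q>2$, and let $u\in W^{1,p}_\loc(\Omega;\R^N)$ be a local minimizer of \eqref{energy}. Then $u$ is locally Lipschitz, and $\max\{\|Du\|,\mathcal R\}$ has a continuous representative in $\Omega$.

More precisely, if $\Omega'\Subset\Omega''\Subset\Omega$, then
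$$\sup_{\Omega'}\|Du\|\le C\Big(\int_{\Omega''}(1+|Du|)^p\,dx\Big)^{1/p},$$
where $C$ depends on $N,p,q,\gamma,\nu,L,\mathcal R,\Omega',\Omega''$ and $\|f\|_{L^q(\Omega'')}$. For every $\mathcal R'>\mathcal R$, the function $\max\{\|Du\|,\mathcal R'\}$ has in $\Omega'$ a modulus of continuity $C'|\log r|^{-\kappa/6}$, with $\kappa=\kappa(N)>0$.
\end{thm}

\begin{cor}\label{traffic}
Let $\Omega\subset\R^2$ be a bounded connected Lipschitz domain and let $p>1$. Let $a\ge0$ and $d>0$ be H\"older continuous in $\overline\Omega$, and let $f^1,\dots,f^N\in W^{1,p}(\Omega)^*$ vanish on constants. Then the intensity $i$ of any solution of \eqref{flow} is continuous in every open set where all the $f^\alpha$ belong to $L^q_\loc$ for some $q>2$.
\end{cor}

The corollary covers the quartic cost of traffic engineering, which is $p=5/4$. For $p>2$, the range of \cite{CJS}, it covers every finitely supported origin--destination plan, away from the origins and destinations.

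The proof of Theorem \ref{main} combines an a priori estimate, an approximation and a perturbation argument. Convexity yields an energy $\E$ that controls a truncation of $\|Du\|^{p/2}$ in $W^{1,2}$; estimates of this kind are familiar from \cite{Bre,BCS,San}. In the plane this just fails to give boundedness. Hole filling is not available, because the energy in a ball is bounded only by the \emph{square root} of the energy in a surrounding annulus. The new step is to improve the exponent $1/2$ to $1/2+\kappa$.

To this end we show that, when the energy is small, each population moves in essentially one direction. We group these directions into clusters and test each cluster with its own long and thin cut-off function. No conformal invariance is used, so every exponent $p$ is allowed. Three of the tools are adapted from other subjects: the recursion between angular Fourier modes from \cite{GK,PSU}, comparison with cones from \cite{CEG}, and the hierarchy of velocity moments from \cite{Ben}.

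The improvement does not follow from convexity and growth alone, as our second result shows.

\begin{thm}\label{example}
There exist a norm $|\cdot|_*$ on $\R^{4\times2}$, a disc $B\subset\R^2$ and a map $u\in W^{1,2}(B;\R^4)$ that minimizes $\int_B|Du|_*^2\,dx$ for its boundary values and is not locally Lipschitz.
\end{thm}

Our constants depend on $N$, and we make no claim about infinitely many populations or higher dimensions. Our assumptions on $f$ and on the dependence on $x$ are stronger than the almost critical ones of \cite{CGHP}.

Section \ref{prelim} contains some tools and the approximating problems. The a priori estimate is proved in Section \ref{apriori}. Theorem \ref{main} and Corollary \ref{traffic} are proved in Section \ref{proof1}, and Theorem \ref{example} in Section \ref{proof2}.

\section{Preliminary results}\label{prelim}

The letters $c,C$ stand for positive constants that may change from line to line, and $O(X)$ for a quantity bounded by $CX$. We write $v\wedge w=v_1w_2-v_2w_1$ and $\curl Z=\partial_1Z_2-\partial_2Z_1$. From now on $\mathcal R=1$ and
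$$V(t)=\max\{t,1\}^{p/2}.$$
By {\bf(F0)} and {\bf(F1)}, $F$ is nondecreasing in $t$, $F\ge ct^p-C$ and $F_t\le C(1+t)^{p-1}$.

For $y\in W^{1,2}(B_r(x_0))$ and $t\le r$, let $Y(x_0,t)$ be the mean of $y$ on $\partial B_t(x_0)$. It is continuous in $t$. Integration along rays and the Sobolev, Poincar\'e and trace inequalities give, for $m<\infty$ and $|x_1-x_0|\le r/2$,
\begin{gather}
|Y(x_0,t)-Y(x_0,r)|^2\le\log\frac rt\int_{B_r\setminus B_t}|Dy|^2,\label{means}\\
\Big(\fint_{B_r}|y-Y(x_0,r)|^m\Big)^{1/m}+|Y(x_1,r/2)-Y(x_0,r)|\le C_m\|Dy\|_{L^2(B_r)}.\label{poinc}
\end{gather}

We shall use two classical facts.
\begin{itemize}
\item[(a)] Let $\partial,\bar\partial$ be the complex derivatives, and let $\mathcal T$ be the inverse Beurling transform, so that $\mathcal T\partial=\bar\partial$. For $l\ge1$, $\mathcal T^l$ is an isometry of $L^2(\R^2)$ and a singular integral whose kernel has modulus $l/(\pi|x|^2)$; see \cite[Chapter 4]{AIM}.
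\item[(b)] Let $P\ge2$ and $G\in C^\infty(\R^{N\times2})$, and suppose that the eigenvalues of $D^2G(\xi)$ are comparable to $(1+|\xi|)^{P-2}$. Then local minimizers of $\int G(Dv)$ in a planar domain are smooth; see \cite{Mor,Gia}.
\end{itemize}

The next lemma replaces uniqueness of minimizers.

\begin{lem}\label{comp}
Let $F=F(t)$ satisfy {\bf(F0)} and {\bf(F1)}, and let $v$ minimize $\int_BF(\|Dv\|)$ for its boundary values on a ball $B$. Then, for every $\tilde v\in v+W^{1,p}_0(B;\R^N)$,
$$\int_B\big|V(\|D\tilde v\|)-V(\|Dv\|)\big|^2\le C\int_B\big(F(\|D\tilde v\|)-F(\|Dv\|)\big).$$
\end{lem}

\begin{proof}
For $t_1<t_2$ we have
$$F(t_1)+F(t_2)-2F\Big(\frac{t_1+t_2}2\Big)=\int_{t_1}^{t_2}\min\{t-t_1,t_2-t\}\,dF'(t)\ge c|V(t_2)-V(t_1)|^2.$$
To see the inequality when $t_2>1$, keep only the middle half of the interval $(\max\{t_1,1\},t_2)$. We apply it to $\|Dv\|$ and $\|D\tilde v\|$. Their mean is at least $\|D(v+\tilde v)/2\|$, and the energy of $(v+\tilde v)/2$ is at least that of $v$.
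\end{proof}

\subsection{The approximating problems}\label{approx}

Let $F=F(t)$ satisfy {\bf(F0)} and {\bf(F1)}, and let $u$ minimize $\int_{B_1}F(\|Du\|)$ for its boundary values. Put $y=V(\|Du\|)$.

For $k\ge8$ let $F_k(t)$ be the average of $(F(t+h)-F(2/k))_+$ against a smooth probability density in $h$, supported in $(0,1/k)$. Then $F_k$ is smooth and convex, it vanishes near $0$, and $F_k''$ is comparable to $t^{p-2}$ for $t\ge1$, uniformly in $k$. Set $s=2k$, $P=\max\{p,2\}$ and
$$|\xi|_s=\Big(\sum_\alpha|\xi^\alpha|^s\Big)^{1/s},\qquad R_k(\xi)=\beta_k(1+|\xi|^2)^{P/2},\qquad G_k(\xi)=F_k(|\xi|_s)+R_k(\xi).$$
Here $\beta_k\in(0,1/k)$ is so small that $\int_{B_{3/4}}R_k(D\bar u_k)\le1/k$, where $\bar u_k$ is the mollification of $u$ at scale $1/k$. Note that $|F_k(|\xi|_s)-F(\|\xi\|)|\le C(1+|\xi|)^p/k$.

Let $u_k$ minimize $\int_{B_{3/4}}G_k(Dv)$ with boundary values $\bar u_k$. These maps are smooth by (b), and bounded in $W^{1,p}$. The map $\tilde u_k=u_k-\bar u_k+u$ has the boundary values of $u$. With all integrals over $B_{3/4}$,
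$$\int F(\|D\tilde u_k\|)+\int R_k(Du_k)\le\int G_k(Du_k)+o(1)\le\int G_k(D\bar u_k)+o(1)=\int F(\|Du\|)+o(1).$$
The minimality of $u$ and Lemma \ref{comp} give
\begin{equation}\label{conv}
y_k:=V(|Du_k|_s)\to y\quad\text{in }L^2(B_{3/4}),\qquad\int_{B_{3/4}}R_k(Du_k)\to0.
\end{equation}

We now write $v=u_k$ and introduce polar coordinates for each gradient:
\begin{gather*}
Dv^\alpha=\lambda_\alpha e_\alpha,\qquad e_\alpha=(\cos\theta_\alpha,\sin\theta_\alpha),\qquad n_\alpha=(-\sin\theta_\alpha,\cos\theta_\alpha),\\
\lambda=|Dv|_s,\qquad w=\log\lambda,\qquad W=\lambda F_k'(\lambda),\qquad m_\alpha=W\Big(\frac{\lambda_\alpha}\lambda\Big)^s,\qquad z_\alpha=D\log\frac{\lambda_\alpha}\lambda .
\end{gather*}
Thus $\sum_\alpha m_\alpha=W$ and $\sum_\alpha m_\alpha z_\alpha=0$. Expressions containing a factor $m_\alpha$ are extended by zero where $Dv^\alpha=0$. Since $m_\alpha$ vanishes there to order $s$, no singular terms arise.

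The Euler--Lagrange system is $\dv(\sigma_\alpha+\tau_\alpha)=0$, where
$$\sigma_\alpha=\rho_\alpha e_\alpha,\qquad\rho_\alpha=m_\alpha/\lambda_\alpha,\qquad\tau=DR_k(Dv).$$
Put $h_\alpha=-\dv\tau_\alpha$. When $\alpha$ is fixed we omit it from $m,\rho,\sigma,\theta,e,n,z,h$, but never from $\lambda_\alpha$. We write $\partial_e=e\cdot D$ and $\partial_n=n\cdot D$. The equations $\curl Dv^\alpha=0$ and $\dv\sigma=h$, and the definition of $m$, give
\begin{equation}\label{polar}
\partial_e\theta=\partial_nw+z\cdot n,\qquad\partial_e\rho+\rho\,\partial_n\theta=h,\qquad Dm=\frac mW\,DW+s\,mz.
\end{equation}

The energy density is $E=\sum_{l,\alpha}\partial_l(\sigma_\alpha+\tau_\alpha)\cdot\partial_lDv^\alpha$. The contribution of $\sigma_\alpha$ is $D\rho_\alpha\cdot D\lambda_\alpha+m_\alpha|D\theta_\alpha|^2$. Summing over $\alpha$ and using $\sum m_\alpha z_\alpha=0$, we find
\begin{equation}\label{E}
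E\ge F_k''(\lambda)|D\lambda|^2+\sum_\alpha m_\alpha\big(|D\theta_\alpha|^2+(s-1)|z_\alpha|^2\big)+\beta_k(1+|Dv|^2)^{\frac{P-2}2}|D^2v|^2.
\end{equation}
In particular,
\begin{equation}\label{tau}
|Dy_k|^2\le CE,\qquad|D\tau||D^2v|\le CE,\qquad|D\tau|^2\le C\beta_k(1+|Dv|^2)^{\frac{P-2}2}E.
\end{equation}

Let $\psi$ be a Lipschitz function with compact support. We differentiate the system in $x_l$ and test with $\psi\,\partial_lv$. By \eqref{polar},
$$\sum_l\partial_lv^\alpha\,\partial_l\sigma=\lambda_\alpha\partial_e\sigma=h\,Dv^\alpha+m(\partial_e\theta\,n-\partial_n\theta\,e).$$
Hence
\begin{equation}\label{flux}
\int\psi E=-\int\sum_\alpha m_\alpha\,D\theta_\alpha\wedge D\psi+O\Big(\int\sqrt{R_k(Dv)E}\;|D\psi|\Big).
\end{equation}
For $\psi=\varphi^2$ this gives $\int\varphi^2E\le C\int(W+R_k(Dv))|D\varphi|^2$, and $W\le Cy_k^2$.

Along a subsequence, which we fix once and for all, $E\,dx$ therefore converges weakly to a Radon measure $\E$ on $B_{3/4}$, and $y_k\rightharpoonup y$ in $W^{1,2}_\loc(B_{3/4})$. For Lipschitz $\varphi$ with compact support in $B_{3/4}$,
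\begin{equation}\label{cacc}
|Dy|^2\,dx\le C\,\E,\qquad\int\varphi^2\,d\E\le C\int y^2|D\varphi|^2.
\end{equation}

\section{The a priori estimate}\label{apriori}

We keep the notation of Section \ref{approx}, and $Y$ denotes the circular means of $y$. Set
$$\kappa=\frac{20^{-N^2}}{80}.$$

\begin{thm}\label{key}
For every $K>1$ there exist $\eps_0,C>0$, depending only on $N,p,\nu,L,K$, with the following property. Let $0<\eps\le\eps_0$ and $B_{r/\eps^2}(x_0)\subset B_{2/3}$, and assume that $Y=Y(x_0,r)\ge K$. If, for balls centred at $x_0$,
$$\E(B_{r/\eps^2})\le\eps Y^2\qquad\text{and}\qquad\E(B_{r/\eps^2}\setminus B_{\eps^2r})\le\eps^2Y^2,$$
then $\E(B_{r/2})\le C\eps^{1+2\kappa}Y^2$.
\end{thm}

\begin{proof}
The proof has five steps. Throughout, $\eps_0$ is small and $k$ is large, and $o(1)$ refers to $k\to\infty$ with $u,x_0,r,\eps$ fixed. We put
$$\Lambda=\eps^{-1/40},\qquad R=\Lambda^8=\eps^{-1/5}.$$

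\medskip\noindent\textbf{Step 1.} We normalize, and show that $\lambda$ is close to $1$.

Let $\lambda_0=Y^{2/p}$. Replace $v$ by $v(x_0+rx)/(r\lambda_0)$ and $G_k$ by $\lambda_0^{-p}G_k(\lambda_0\,\cdot)$. This divides $y_k$ by $Y$ and the energy by $Y^2$. Now $F_k''$ is comparable to $t^{p-2}$ for $t\ge K^{-2/p}$, the mean of $y_k$ on $\partial B_1$ tends to $1$, and
\begin{equation}\label{small}
\int_{B_{\eps^{-2}/2}}E\le2\eps,\qquad\int_{B_{\eps^{-2}/2}\setminus B_{\eps^2}}E\le2\eps^2.
\end{equation}
It suffices to prove that $\int_{B_{1/2}}E\le C\eps^{1+2\kappa}$.

Let $\mathcal B=\{x\in B_{2R}:|\lambda-1|>\eps^{1/4}\}$. On this set $|y_k-1|\ge c\eps^{1/4}$. By \eqref{means}, \eqref{poinc} and \eqref{small}, for a sufficiently large exponent $l$,
\begin{equation}\label{bad}
\int_{\mathcal B}(1+\lambda)^{p+4}\le C_l\,\eps^{-l/4}\int_{B_{2R}}|y_k-1|^l\le C_lR^2\big(\eps^{1/4}\log R\big)^l\le\eps^8.
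\end{equation}
Thus $|Dv^\alpha|\le1+\eps^{1/4}+\lambda1_{\mathcal B}$ in $B_{2R}$, and the last term has $L^4$ norm at most $\eps^2$. In $\overline B_R$, the mollification of $v^\alpha$ at scale $\eps$ has gradient at most $1+2\eps^{1/4}$. By Morrey's inequality it differs from $v^\alpha$ by at most $C\eps$. Since $R\eps^{1/4}=\eps^{1/20}$, we obtain
\begin{equation}\label{lip}
|v^\alpha(x)-v^\alpha(x')|\le|x-x'|+1\qquad\text{for }x,x'\in\overline B_R.
\end{equation}

Fix a smooth function $b$, with $0\le b\le1$, supported in $(K^{-1/p},2)$ and equal to $1$ near $1$. We write $b$ for $b(\lambda)$. Then $b=1$ in $B_{2R}\setminus\mathcal B$. By \eqref{E} and \eqref{tau}, at points where $\lambda$ is in the support of $b$,
$$c\le W\le C,\qquad|DW|+|Dw|\le C\sqrt E,\qquad|h|\le o(1)\sqrt E.$$
Writing $bm\,e=b\lambda_\alpha\sigma$ and using \eqref{polar}, we get
\begin{equation}\label{transport}
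\dv(bm\,e)=b\lambda_\alpha h+O(\sqrt{mE}),\qquad\partial_e(bm)=b\lambda_\alpha h+O(\sqrt{mE}).
\end{equation}
Both expressions are $O(\sqrt E)$. We have no such bound for $\partial_n(bm)$.

\medskip\noindent\textbf{Step 2.} For a smooth $\pi$-periodic function $g$, let $M[g]=b\sum_\alpha m_\alpha g(\theta_\alpha)$. We claim that
\begin{equation}\label{moments}
\|DM[g]\|_{L^2(B_R\setminus B_{1/2})}\le C\|g\|_{C^4}\,\eps.
\end{equation}

Let $\mu_j=M[\exp(2\mathrm ij\theta)]$ for $j\ge0$. We have $\partial_e=\exp(\mathrm i\theta)\partial+\exp(-\mathrm i\theta)\bar\partial$. Multiply the second formula in \eqref{transport} by $\exp((2j+1)\mathrm i\theta)$ and sum over $\alpha$. This gives
$$|\partial\mu_{j+1}+\bar\partial\mu_j|\le C(j+1)\sqrt E.$$
Moreover $\mu_0=bW$ satisfies $|D\mu_0|\le C\sqrt E$, and $|\mu_j|\le C$.

Let $\varphi$ be a cut-off function between the radii $\eps^{-2}/4$ and $\eps^{-2}/2$. Then
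$$\partial(\varphi\mu_{j+1})=U_j-\bar\partial(\varphi\mu_j),\qquad\bar\partial(\varphi\mu_{j+1})=\mathcal T\partial(\varphi\mu_{j+1}),$$
where $|U_j|\le C(j+1)\varphi\sqrt E+C|D\varphi|$. By iteration, each complex derivative of $\varphi\mu_j$ is a sum of at most $j+1$ terms $\pm\mathcal T^lU$. Here $l\le j$, and $U$ obeys the same bound as $U_j$.

We split $U$ into three parts and use (a).
\begin{itemize}
\item The part supported in $B_{\eps^2}$ has $L^1$ norm at most $C(j+1)\eps^2$. Its transform has norm at most $C(j+1)^2\eps^2$ in $L^2(\R^2\setminus B_{1/2})$.
\item The part controlled by $\sqrt E$ outside $B_{\eps^2}$ has $L^2$ norm at most $C(j+1)\eps$, and so does its transform.
\item The part controlled by $|D\varphi|\le C\eps^2$ has a transform bounded pointwise by $Cj\eps^2$ in $B_R$. Its norm in $L^2(B_R)$ is at most $Cj\eps$.
\end{itemize}
Hence $\|D\mu_j\|_{L^2(B_R\setminus B_{1/2})}\le C(j+1)^3\eps$. Expanding $g$ in Fourier series proves \eqref{moments}.

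\medskip\noindent\textbf{Step 3.} We show that each population has one direction. Precisely, there are angles $\bar\theta_\alpha$ such that
\begin{equation}\label{off}
\int_{B_\Lambda}m_*\le\eps^{3/2},\qquad\text{where}\quad m_*=\sum_\alpha m_\alpha1_{\{\operatorname{dist}(\theta_\alpha,\,\bar\theta_\alpha+\pi\mathbb Z)\ge1/\Lambda\}}.
\end{equation}

Fix $\alpha$ and assume that $v^\alpha(0)=0$. We construct a Lipschitz function $\Theta$, supported in $\overline B_R$ and positive in $B_\Lambda$, with $0\le\Theta\le14\Lambda$. We also construct a $2\pi$-periodic cut-off $\chi$, with $|\chi'|\le C\Lambda$, such that for one choice of sign
\begin{equation}\label{barrier}
\pm\,e\cdot D\Theta\ge\lambda_\alpha-1+4\Lambda^{-7}\qquad\text{a.e. where }\Theta>0\text{ and }\chi(\theta)\ne0.
\end{equation}

Suppose first that $v^\alpha\le R-8\Lambda$ on $\partial B_R$. Take $\chi=1$, any $\bar\theta_\alpha$, and
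$$\Theta=\big(v^\alpha-(1-4\Lambda^{-7})|x|+4\Lambda\big)_+\quad\text{in }B_R.$$
This function vanishes on $\partial B_R$ and satisfies \eqref{barrier} with the plus sign. Its other properties follow from \eqref{lip}.

Otherwise, $v^\alpha(R\bar e)>R-8\Lambda$ for some $\bar e=(\cos\bar\theta_\alpha,\sin\bar\theta_\alpha)$. Since $|x-R\bar e|\le R-\bar e\cdot x+|x|^2/(2R)$, \eqref{lip} gives
$$v^\alpha-\bar e\cdot x\ge-10\Lambda\quad\text{in }\overline B_{\Lambda^4},\qquad v^\alpha-\bar e\cdot x\le2\Lambda+1\quad\text{in }B_\Lambda.$$
We take
$$\Theta=\big(4\Lambda-v^\alpha+\bar e\cdot x-14\Lambda^{-3}|x|\big)_+\quad\text{in }B_{\Lambda^4},$$
which vanishes on $\partial B_{\Lambda^4}$, and extend it by zero. Let $\chi$ vanish within distance $1/(2\Lambda)$ of $\bar\theta_\alpha+2\pi\mathbb Z$ and equal $1$ at distance at least $1/\Lambda$. Where $\Theta>0$ and $\chi(\theta)\ne0$,
$$-e\cdot D\Theta\ge\lambda_\alpha-\cos(\theta-\bar\theta_\alpha)-14\Lambda^{-3}\ge\lambda_\alpha-1+\tfrac1{10}\Lambda^{-2}-14\Lambda^{-3}.$$
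So \eqref{barrier} holds with the minus sign.

The right-hand side of \eqref{barrier} is always at least $-1$. It is at least $\Lambda^{-7}$ where $\lambda_\alpha\ge1-2\eps^{1/4}$. At the remaining points of $B_R$, either $x\in\mathcal B$ or $m\le C(1-\eps^{1/4})^s$. By \eqref{bad}, the integral of $m$ over these points is at most $C\eps^8+o(1)$.

Put $\omega=b\chi(\theta)$ and $X^2=\int_{\{\Theta>0\}}\omega^2m$. We have
$$|\dv(\omega^2m\,e)|=\big|\omega^2\lambda_\alpha h+\omega^2m\,e\cdot(Dw+z)+2\omega m\,\partial_e\omega\big|\le o(1)\sqrt E+C\Lambda\,\omega\sqrt{mE}.$$
We multiply by $\Theta$, integrate by parts, and use \eqref{small}, treating $B_{\eps^2}$ separately:
$$\Lambda^{-7}X^2\le C\eps^8+o(1)+C\Lambda^2\int_{\{\Theta>0\}}\omega\sqrt{mE}\le C\Lambda^2(\eps X+\eps^2).$$
Thus $X^2\le C\Lambda^{18}\eps^2=C\eps^{31/20}$. Together with \eqref{bad}, this proves \eqref{off}.

\medskip\noindent\textbf{Step 4.} We split the right-hand side of \eqref{flux} into clusters, and show that each cluster can be given its own cut-off function.

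For $0\le l\le N^2$ let $\eta_l=\eps^{2\kappa\cdot20^l}$, so that $\eta_{l+1}=\eta_l^{20}$ and $\eta_{N^2}=1/\Lambda$. One of the $N^2$ intervals $(\eta_{l+1},\eta_l]$ contains none of the mutual distances of the $\bar\theta_\alpha$ in $\R/\pi\mathbb Z$. Call it $(\delta,\eta]$. Then
$$\delta=\eta^{20}\ge1/\Lambda,\qquad\eta\le\eps^{2\kappa}.$$
Among the $\bar\theta_\alpha$ choose a maximal family $\{\phi_i\}$ with mutual distances greater than $\delta$. These distances are then greater than $\eta$. At each point, every $\theta_\alpha$ not counted in $m_*$ lies within $2\delta$ of exactly one $\phi_i$, modulo $\pi$.

Let $g_i$ be $\pi$-periodic cut-offs, equal to $1$ within $\eta/4$ of $\phi_i$ and supported within $\eta/2$ of $\phi_i$, with $\|g_i\|_{C^4}\le C\eta^{-4}$. Define
$$Z^i=b\sum_\alpha m_\alpha g_i(\theta_\alpha)D\theta_\alpha.$$
Let $\psi_*$ be a cut-off function between $B_{1/2}$ and $B_1$. By \eqref{flux}, \eqref{conv}, \eqref{small}, \eqref{bad} and \eqref{off},
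\begin{equation}\label{split}
\int_{B_{1/2}}E\le\sum_i\Big|\int Z^i\wedge D\psi_*\Big|+C\eps^{7/4}.
\end{equation}

We fix $i$ and write $g=g_i$ and $Z=Z^i$. Then $\curl Z=\sum_\alpha g(\theta_\alpha)\,D(bm_\alpha)\wedge D\theta_\alpha$. For each $\alpha$, \eqref{polar} gives
$$D(bm)\wedge D\theta=\partial_e(bm)\,(\partial_n\theta+\partial_ew)-\partial_n(bm)\,z\cdot n-D(bm)\cdot Dw.$$
The first term is $O(E)$ by \eqref{transport}, because $|h|\,\lambda_\alpha|D\theta|\le C|D\tau||D^2v|\le CE$. The second is $O(E)$ because $|D(bm)||z|\le Cm|z|\sqrt E+s\,m|z|^2$. The third is not controlled for a single $\alpha$, but
$$\sum_\alpha g(\theta_\alpha)D(bm_\alpha)=DM[g]+O(\eta^{-1}\sqrt E).$$
Consequently $|\curl Z|\le C\eta^{-1}E+C|DM[g]|\sqrt E$.

Let $\psi\in C_c^\infty(B_\Lambda)$ equal $1$ on $B_1$, with $|\psi|\le C$; it need not be nonnegative. Then $\psi-\psi_*$ vanishes in $B_{1/2}$. By \eqref{small} and \eqref{moments},
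\begin{equation}\label{move}
\Big|\int Z\wedge D\psi_*-\int Z\wedge D\psi\Big|\le C\eta^{-4}\eps^2\le C\eps^{3/2}.
\end{equation}

\medskip\noindent\textbf{Step 5.} We choose $\psi$ so that $|\int Z\wedge D\psi|\le C\eta\eps$.

Rotate the axes so that $\phi_i=0$. Let $A=\delta^{-1/2}\le\Lambda^{1/2}$ and $J=\lceil1/\kappa\rceil$. Fix $\zeta,\zeta_0\in C_c^\infty(-2,2)$ with $\zeta(t)=t^J/J!$ and $\zeta_0(t)=1$ on $[-1,1]$. Set
$$\psi_l(x)=A^l\,\zeta^{(J-l)}(x_1/A)\,\zeta_0(x_2)\quad(0\le l\le J),\qquad\psi=\psi_0.$$
Then $\partial_1\psi_{l+1}=\psi_l$, and $\psi$ is admissible in \eqref{move}. The functions $\partial_1\psi$ and $\partial_2^j\psi_l$ with $j\ge1$ are supported in a subset of $B_\Lambda\setminus B_1$ of area at most $CA$. They satisfy $|\partial_1\psi|\le C/A$ and $|\partial_2^j\psi_l|\le CA^l$. Since $A^{-1/2}=\eta^5$ and $|Z|\le C\sqrt E$,
\begin{equation}\label{ends}
\Big|\int Z_2\,\partial_1\psi\Big|\le C\eta^5\eps.
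\end{equation}

It remains to estimate $\int Z_1\partial_2\psi$. For $\Gamma\in C_c^\infty(-1,1)$ put
$$S[\Gamma]=M\big[\,|\cos\theta|\,\Gamma(\tan\theta)\,\big].$$
The vector field $(S[\Gamma],S[t\Gamma])$ equals $\sum_\alpha\sgn(\cos\theta_\alpha)\,\Gamma(\tan\theta_\alpha)\,bm_\alpha e_\alpha$. We compute its divergence using \eqref{transport} and
$$\sgn(\cos\theta)\,\partial_e\theta=|\cos\theta|\,(\partial_2w-\tan\theta\,\partial_1w)+O(|z|).$$
The result is
$$\partial_1S[\Gamma]+\partial_2S[t\Gamma]=S[\Gamma']\,\partial_2w+O\Big(\sup\big(|\Gamma|+|t\Gamma'|+s^{-1/2}|\Gamma'|\big)\sqrt E\Big).$$
Take $\Gamma_l(t)=t^l\zeta_0(t/3\delta)$ and $S_l=S[\Gamma_l]$, and assume that $s^{-1/2}\le\delta$. Then $|S_l|\le C\delta^l$, and
\begin{align}
\partial_1S_1+\partial_2S_2&=S[\Gamma_1']\,\partial_2w+O(\delta\sqrt E),\label{h1}\\
\partial_1S_l+\partial_2S_{l+1}&=O(\delta^{l-1}\sqrt E)\qquad(2\le l\le J+1).\label{h2}
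\end{align}

Suppose that $\theta$ lies within $2\delta$ of $\pi\mathbb Z$. Then $g(\theta)=\Gamma_1'(\tan\theta)=1$, and \eqref{polar} gives
$$\partial_1\theta=\cos\theta\,\partial_e\theta-\sin\theta\,\partial_n\theta=|\cos\theta|\,\partial_2w+O\big(\delta|Dw|+\delta|D\theta|+|z|\big).$$
If $\theta$ lies within $2\delta$ of another $\phi_{i'}$, it contributes to none of $Z$, $S_1$ and $S[\Gamma_1']$. All other angles are counted in $m_*$. Hence, by \eqref{h1},
$$Z_1=\partial_1S_1+\partial_2S_2+O\big((\delta+\sqrt{m_*})\sqrt E\big).$$
Integrating against $\partial_2\psi$ and using \eqref{off}, we obtain
\begin{equation}\label{sides}
\int Z_1\partial_2\psi=-\int S_1\,\partial_1\partial_2\psi-\int S_2\,\partial_2^2\psi+O\big(\delta^{3/4}\eps+\eps^{7/4}\big).
\end{equation}

For the first integral, the same three cases show that $|S_1-M[\tilde g]|\le Cm_*$, where $\tilde g=g(\theta)\sgn(\cos\theta)\sin\theta$. By \eqref{moments} and \eqref{off},
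\begin{equation}\label{first}
\Big|\int S_1\,\partial_1\partial_2\psi\Big|\le\Big|\int\partial_2M[\tilde g]\,\partial_1\psi\Big|+C\eps^{3/2}\le C\eta^{-4}\eps A^{-1/2}+C\eps^{3/2}\le C\eta\eps.
\end{equation}

For the second integral put $I_l=\int S_{l+2}\,\partial_2^{l+2}\psi_l$. We write $\psi_l=\partial_1\psi_{l+1}$, integrate by parts and apply \eqref{h2}. For $0\le l<J$ this gives
$$|I_l+I_{l+1}|=\Big|\int(\partial_1S_{l+2}+\partial_2S_{l+3})\,\partial_2^{l+2}\psi_{l+1}\Big|\le C(\delta A)^{l+1}A^{1/2}\eps\le C\eta^5\eps.$$
The last term is small by size alone: $|I_J|\le C\delta^{J+2}A^{J+1}\le C\delta^{J/2}\le C\eps^2$. Therefore $|I_0|\le C\eta\eps$.

With \eqref{ends}, \eqref{sides} and \eqref{first}, this proves that $|\int Z\wedge D\psi|\le C\eta\eps$. By \eqref{split} and \eqref{move}, we conclude that $\int_{B_{1/2}}E\le C\eta\eps\le C\eps^{1+2\kappa}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

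We first iterate the a priori estimate, still in the setting of Section \ref{approx}.

\begin{prop}\label{iter}
For every $K>1$ there is $n_K$ with the following property. Let $n_0\ge n_K$ be an integer and let $B_r(x_0)\subset B_{2/3}$. If
$$Y_0:=Y(x_0,r)\ge K\qquad\text{and}\qquad\E(B_r(x_0))\le n_0^{-1-\kappa}Y_0^2,$$
then $|Y(x_0,t)-Y_0|\le Cn_0^{-\kappa/3}Y_0$ for $0<t\le r$.
\end{prop}

\begin{proof}
Let $r_{n_0}=r$, $r_{n+1}=n^{-4}r_n$ and $\E_n=\E(B_{r_n}(x_0))/Y_0^2$. We prove by induction that $\E_n\le n^{-1-\kappa}$.

Suppose that this holds up to $n$. For $r_{n+1}\le t\le r$, \eqref{means} and \eqref{cacc} give
\begin{equation}\label{drift}
|Y(x_0,t)-Y_0|\le CY_0\sum_{j=n_0}^n\sqrt{(\E_j-\E_{j+1})\log j}\le Cn_0^{-\kappa/3}Y_0.
\end{equation}
Indeed, by the Cauchy--Schwarz inequality the indices $l\le j<2l$ contribute at most $\sqrt{l\,\E_l\log(2l)}\le Cl^{-\kappa/3}$ to the sum. We then add over $l=n_0,2n_0,4n_0,\dots$ In particular, if $n_K$ is large,
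$$\max\{Y_0/2,\sqrt K\}\le Y(x_0,t)\le2Y_0.$$

If $\E_n-\E_{n+1}\ge n^{-2}/4$, then
$$\E_{n+1}\le n^{-1-\kappa}-\tfrac14n^{-2}\le(n+1)^{-1-\kappa}.$$
If not, Theorem \ref{key} applies with level $\sqrt K$, radius $n^{-2}r_n$ and $\eps=1/n$. It gives
$$\E_{n+1}\le Cn^{-1-2\kappa}\le(n+1)^{-1-\kappa}.$$
This completes the induction, and \eqref{drift} holds for every $n$.
\end{proof}

We can now treat the autonomous homogeneous problem.

\begin{thm}\label{hom}
Let $u$ and $y=V(\|Du\|)$ be as in Section \ref{approx}, and suppose that $\fint_{B_1}y^2\le M^2$. Then $y\in W^{1,2}(B_{1/2})$ and $y\le CM$ in $B_{1/2}$. Moreover, for $K>1$ and $0<r\le1/2$,
\begin{equation}\label{osc}
\osc_{B_r}\,\max\{y,K\}\le C(N,p,\nu,L,K,M)\,|\log r|^{-\kappa/6}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{cacc}, $\E(B_{2/3})\le CM^2$. Fix $x_0\in B_{1/2}$ and write $Y(t)=Y(x_0,t)$. For $t\le1/8$, \eqref{means} and \eqref{poinc} give
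$$Y(t)\le CM|\log t|^{1/2},\qquad\fint_{B_t(x_0)}y^2\le C\big(Y(t)^2+M^2\big).$$
Let $r\le1/64$. In \eqref{cacc} we take the logarithmic cut-off between the radii $r$ and $\sqrt r$, and sum over dyadic annuli:
\begin{equation}\label{log}
\E(B_r(x_0))\le\frac C{|\log r|}\Big(M^2+\sup_{r\le t\le1/8}Y(t)^2\Big).
\end{equation}

Let $r_*$ be small. Choose $M_*=C(r_*)M\ge2M$ larger than $Y$ on $[r_*,1/8]$, and note that $M\ge1$. If $Y$ takes the value $M_*$, let $r<r_*$ be the largest radius at which it does. By \eqref{log}, $\E(B_r(x_0))\le CM_*^2/|\log r_*|$. For a choice of $r_*$ depending only on $N,p,\nu,L$, Proposition \ref{iter} with $K=2$ gives $Y\le2M_*$ on $(0,r]$. In either case $Y\le2M_*$ on $(0,1/8]$. Hence $y\le2M_*$ a.e.\ in $B_{1/2}$.

Now \eqref{log} gives $\E(B_r(x_0))\le CM^2/|\log r|$. Let $r$ be small in terms of $K$ and $M$, and take $n_0=\lfloor|\log r|^{1/2}\rfloor$. If $Y$ is at least $K$ somewhere in $(0,r]$, we apply Proposition \ref{iter} at the largest such radius. In all cases we obtain
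$$\big|\max\{Y(t),K\}-\max\{Y(r),K\}\big|\le C|\log r|^{-\kappa/6}\qquad(0<t\le r).$$
If $x_0$ is a Lebesgue point of $y$, then $Y(t)\to y(x_0)$ along a sequence of radii tending to $0$. So the same bound holds with $y(x_0)$ in place of $Y(t)$. By \eqref{poinc}, the means on circles of radius $r$ about two points at distance at most $r$ differ by at most $C|\log r|^{-1/2}$. This proves \eqref{osc} for small $r$. For the other radii it follows from the bound on $y$.
\end{proof}

The modulus in \eqref{osc} is not a Dini modulus. It nevertheless survives a H\"older perturbation, provided the coefficients are frozen along a doubly exponential sequence of radii.

\begin{proof}[Proof of Theorem \ref{main}]
Let $y=V(\|Du\|)$, $x_0\in\Omega'$ and $B_r=B_r(x_0)\subset\Omega''$, with $r\le1$. Let $v$ minimize $\int_{B_r}F(x_0,\|Dv\|)$ with the boundary values of $u$, and put $y_v=V(\|Dv\|)$. The growth of $F$ gives $\fint_{B_r}y_v^2\le C\fint_{B_r}y^2$.

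Since $q'<2$, the Sobolev--Poincar\'e inequality yields
$$\fint_{B_r}|f||u-v|\le Cr^{1-2/q}\|f\|_{L^q(\Omega'')}\Big(\fint_{B_r}|Du-Dv|^p\Big)^{1/p}.$$
Recall that $y\ge1$. The minimality of $u$, {\bf(F2)} and Lemma \ref{comp} now give
\begin{equation}\label{freeze}
\fint_{B_r}|y-y_v|^2\le Cr^{\gamma_0}\fint_{B_r}y^2,\qquad\gamma_0=\min\{\gamma,1-2/q\}.
\end{equation}

For a small $r_0$ and a level $K>1$, set
$$r_{j+1}=r_j^{1+\gamma_0/10},\qquad T_j(x_0)=\Big(\fint_{B_{r_j}(x_0)}\max\{y,K\}^2\Big)^{1/2}.$$
We use \eqref{freeze} with $r=r_j$. Since $(r_j/r_{j+2})^2\,r_j^{\gamma_0}\le r_j^{\gamma_0/2}$, the functions $y$ and $y_v$ are close in mean square on both $B_{r_{j+1}}$ and $B_{r_{j+2}}$. It follows that
\begin{equation}\label{step}
|T_{j+2}-T_{j+1}|\le\osc_{B_{r_{j+1}}}\max\{y_v,K\}+Cr_j^{\gamma_0/4}\,T_j.
\end{equation}

\emph{Boundedness.} Suppose that $K\ge2$ and $T_j\le3K$. Let $\lambda_0=(K/2)^{2/p}\ge1$. We apply Theorem \ref{hom} to $v(x_0+r_jx)/(r_j\lambda_0)$, whose integrand is $\lambda_0^{-p}F(x_0,\lambda_0t)$. The level is $2$, and $M$ does not depend on $K$. Then \eqref{step} becomes
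$$|T_{j+2}-T_{j+1}|\le C_1K|\log r_j|^{-\kappa/6},$$
with $C_1$ independent of $K$, $j$ and $r_0$.

The numbers $|\log r_j|$ grow geometrically. So we can fix $r_0$ such that $C_1\sum_j|\log r_j|^{-\kappa/6}\le1$. Next we take $K=2+r_1^{-1}\|y\|_{L^2(\Omega'')}$, so that $T_0,T_1\le2K$. By induction $T_j\le3K$ for every $j$. Hence $y\le3K$ a.e.\ in $\Omega'$, which is the Lipschitz estimate.

\emph{Continuity.} We now know that $y$ is locally bounded, so we may assume that it is bounded in $\Omega''$. For every level $K>1$, Theorem \ref{hom} and \eqref{step} give
$$|T_{j+2}-T_{j+1}|\le C_K|\log r_j|^{-\kappa/6}.$$
The continuous functions $T_j$ therefore converge uniformly in $\Omega'$, with an error at most $C_K|\log r_j|^{-\kappa/6}$. Their limit is $\max\{y,K\}$ almost everywhere.

Moreover $|T_j(x)-T_j(x')|\le C_K|x-x'|/r_j$. Choosing the largest $j$ with $r_j\ge|x-x'|^{1/2}$ gives the stated modulus of continuity. Finally, $\max\{y,K\}\to y$ in $L^\infty$ as $K\downarrow1$. So $y$ has a continuous representative.
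\end{proof}

\begin{proof}[Proof of Corollary \ref{traffic}]
The norm dual to $\|\xi\|$ is $\sum_\alpha|\xi^\alpha|$. Let $F$ be given by \eqref{model}, and let $u$ minimize $\int_\Omega F(x,\|Du\|)+\langle f,u\rangle$ in $W^{1,p}(\Omega;\R^N)$. By convex duality \cite{ET}, every solution $\sigma$ of \eqref{flow} belongs a.e.\ to the subdifferential of $\xi\mapsto F(x,\|\xi\|)$ at $Du$. Thus
$$i=F_t(x,\|Du\|)=d^{1-p}\,(\|Du\|-a)_+^{p-1}.$$

Let $x_0$ be a point near which $f\in L^q$, and let $\eps>0$. In a neighbourhood of $x_0$, {\bf(F0)--(F2)} hold with $\mathcal R=a(x_0)+\eps$. By Theorem \ref{main}, $\max\{\|Du\|,a(x_0)+\eps\}$ is continuous there. Hence the essential oscillation of $(\|Du\|-a)_+$ on $B_r(x_0)$ has limit at most $\eps$ as $r\to0$. Since $x_0$ and $\eps$ are arbitrary, $i$ has a continuous representative.
\end{proof}

\section{Proof of Theorem \ref{example}}\label{proof2}

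We use a sum of angular modes with radial amplitudes. A related ansatz, attributed there to Kirchheim and \v Sver\'ak, appears in \cite{GT} for a polyconvex problem.

For $u:\mathbb C\to\mathbb C^2$ we identify $Du$ with $(\partial u,\bar\partial u)\in\mathbb C^2\times\mathbb C^2$. On this space we consider the symmetric bilinear form
$$Q(\xi,\zeta)=\operatorname{Re}\big(\xi^+\cdot\overline{\zeta^+}-\xi^-\cdot\overline{\zeta^-}\big).$$
The quantity $Q(Du,Du)$ is a sum of two Jacobians. Therefore $\int_BQ(Du,D\varphi)=0$ for all $u\in W^{1,2}$ and $\varphi\in W^{1,2}_0$.

Write $x=re^{\mathrm i\theta}$ and $t=\log(1/r)$. On a small disc $B$ centred at the origin, define
$$u=\big(A_1(t)\,re^{\mathrm i\theta},\ A_2(t)\,re^{2\mathrm i\theta}\big),\qquad A_1=t^{1/4},\quad A_2=t^{-1/6}.$$
Then
$$2\partial u=\big(2A_1-A_1',\ (3A_2-A_2')e^{\mathrm i\theta}\big),\qquad2\bar\partial u=-\big(A_1'e^{2\mathrm i\theta},\ (A_2+A_2')e^{3\mathrm i\theta}\big).$$
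So $u\in W^{1,2}(B)$, and $\lambda=Q(Du,Du)^{1/2}\sim t^{1/4}$ is unbounded at the origin.

The normalized gradient has the form
$$\xi(x):=\frac{Du}\lambda=\big((c_0,\,c_1e^{\mathrm i\theta}),\ -(c_2e^{2\mathrm i\theta},\,c_3e^{3\mathrm i\theta})\big).$$
Here $c_0\to1$, $c_1\sim\frac32t^{-5/12}$, $c_2\sim\frac18t^{-1}$ and $c_3\sim\frac12t^{-5/12}$ as $t\to\infty$. The last three relations may be differentiated, since the $c_l$ are algebraic functions of $t$. For large $t$ we have
\begin{equation}\label{cs}
-c_1'\ge|c_2'|+|c_3'|,\qquad c_1^2\ge4c_2^2+9c_3^2.
\end{equation}
The second inequality is equivalent to $-24A_2A_2'-8A_2'^2\ge4A_1'^2$. Its left-hand side behaves like $4t^{-4/3}$, and its right-hand side equals $\frac14t^{-3/2}$.

Take two points $x,\tilde x$ whose arguments differ by $2\phi$, and put $\zeta=\xi(x)-\xi(\tilde x)$. Then
\begin{align*}
Q(\zeta,\zeta)\ge{}&\big[(c_1-\tilde c_1)^2-(c_2-\tilde c_2)^2-(c_3-\tilde c_3)^2\big]\\
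&+4\big[c_1\tilde c_1\sin^2\phi-c_2\tilde c_2\sin^22\phi-c_3\tilde c_3\sin^23\phi\big].
\end{align*}
The first bracket is nonnegative by the first inequality in \eqref{cs}. The second is nonnegative by the second inequality in \eqref{cs}, the Cauchy--Schwarz inequality and $|\sin l\phi|\le l|\sin\phi|$. Since $Q(\xi,\xi)=1$, it follows that $Q(\xi(x),\xi(\tilde x))\le1$. If $B$ is small, we also have $Q(\xi(x),\xi(\tilde x))\ge0$ and $|\xi|\le2$.

We define the norm
$$|\zeta|_*=\max\Big\{\tfrac12|\zeta|,\ \sup_{x\in B\setminus\{0\}}|Q(\xi(x),\zeta)|\Big\}.$$
Then $|Du|_*=\lambda$. For $\varphi\in W^{1,2}_0(B)$ we have, pointwise,
$$|Du+D\varphi|_*^2\ge2\lambda|Du+D\varphi|_*-\lambda^2\ge2Q(Du,Du+D\varphi)-\lambda^2=|Du|_*^2+2Q(Du,D\varphi).$$
The last term has integral zero, so $u$ is a minimizer.\qed

\end{document}
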